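# A nonlinear Müntz–Szász theorem for Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In logarithmic time, a Müntz Gaussian space is spanned by stationary Ornstein–Uhlenbeck processes driven by one Brownian motion. We replace them by stationary solutions of real or complex Riccati equations, such as $dX=dW-p\sin X\,du$ and $dX=dW-p\sinh X\,du$. We determine exactly when a sequence of these solutions, observed at one instant, generates the whole past of $W$. The criterion is that of Müntz and Szász, with the real part of each exponent replaced by a Lyapunov exponent. For $p_j\to0$ it reads $\sum p_j^2=\infty$ in the first example and $\sum1/\log(1/p_j)=\infty$ in the second. When it fails, an infinite product of Bäcklund transforms converges to a Brownian motion which carries precisely the missing information, and we decide when this Brownian motion is a semimartingale in the original filtration. The transforms of finite order are one-sided Bernoulli shifts with explicit generators.

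## 1. Introduction

Lévy [15] discovered that an adapted linear functional of a Brownian motion $B$ can be a Brownian motion with a strictly smaller filtration. The subsequent theory asks which information can be lost in this way, and when the new process remains a semimartingale in the old filtration; see [10], [12]. Alili and Wu [1] answered both questions for the integrals $\int_0^t s^{p_j-1/2}\,dB_s$, $p_j>0$. Their span is the loss of a linear transform if and only if $\sum p_j/(1+p_j^2)<\infty$, and the transform can be taken to be a semimartingale if and only if $\sum p_j<\infty$.

These results rest on orthogonal projections and inner functions, neither of which is available for nonlinear transforms. Even the ergodicity of Lévy's transform $\int\operatorname{sgn}(B)\,dB$ was established only recently, by Ling [16]. Here we solve both problems for a family of nonlinear transforms which depends on a curvature parameter and contains those of [1] as its flat case.

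Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, let $\beta\in\{1,2\}$ be its real dimension, and put $\mathbb K_+=\{z\in\mathbb K:\operatorname{Re}z>0\}$. A Brownian motion will be a $\mathbb K$-valued process $(W_u,u\in\mathbb R)$, with $W_0=0$, whose real coordinates are independent two-sided Brownian motions of variance $|u|/\beta$. Its increments before time $u$ generate $\mathcal F_u^W$. All $\sigma$-fields are completed, and $\otimes$ denotes the join of independent ones. The change of time $B_t=\int_{-\infty}^{\log t}e^{r/2}dW_r$ converts our statements into statements about a Brownian motion on $[0,\infty)$.

Fix $\kappa\in\mathbb R$. For $z\in\mathbb K_+$, consider the Stratonovich equation
$$
dw_u=-z\,w_u\,du+dW_u-\kappa\,w_u^2\circ d\overline W_u. \tag{1.1}
$$
Its state space is $\mathbb M=\{w\in\mathbb K:\kappa|w|^2<1\}$ if $\kappa\ge0$, and $\mathbb M=\mathbb K\cup\{\infty\}$ if $\kappa<0$. It has a unique adapted stationary solution $f_u(z)=f_u(z;W)$. When $\kappa=0$ and $t=e^u$,
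$$
f_u(z)=t^{-z}\int_0^t s^{z-1/2}\,dB_s .
$$
When $\kappa\ne0$, $f_u$ is, up to normalisation, the Weyl function of a Dirac (Zakharov–Shabat) system on $(-\infty,u]$ with white noise potential. For $\mathbb K=\mathbb R$, the two equations of the abstract correspond to $\kappa=-1/4$, $w=2\tan(X/2)$, and to $\kappa=1/4$, $w=2\tanh(X/2)$.

Two solutions of (1.1) approach each other at an exponential rate $\gamma(p)$ which depends only on $p=\operatorname{Re}z$. With $I_\nu,K_\nu$ the modified Bessel functions, the values of this Lyapunov exponent and their equivalents as $p\to0$ are the following.

| | $\mathbb K=\mathbb R$ | $\mathbb K=\mathbb C$ |
|---|---|---|
| $\kappa>0$ | $p\,\frac{K_1}{K_0}\!\left(\frac p{2\kappa}\right)\sim\frac{2\kappa}{\log(1/p)}$ | $p+\kappa$ |
| $\kappa=0$ | $p$ | $p$ |
| $\kappa=-k<0$ | $p\,\frac{I_1}{I_0}\!\left(\frac p{2k}\right)\sim\frac{p^2}{4k}$ | $p\coth\frac pk-k\sim\frac{p^2}{3k}$ |

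Our main result, Theorem 3.1, says that for distinct $\zeta_1,\zeta_2,\dots\in\mathbb K_+$,
$$
\sigma\big(f_0(\zeta_j),\,j\ge1\big)=\mathcal F_0^W
\quad\Longleftrightarrow\quad
\sum_{j\ge1}\frac{\gamma(\operatorname{Re}\zeta_j)}{1+|\zeta_j|^2}=\infty. \tag{1.2}
$$
If the series converges, we construct a Brownian motion $W^\infty$ such that
$$
\mathcal F_u^W=\sigma\big(f_u(\zeta_j),\,j\ge1\big)\otimes\mathcal F_u^{W^\infty},\qquad u\in\mathbb R.
$$
By Theorem 3.2, it is an $\mathcal F^W$-semimartingale if and only if $\sum\gamma(\operatorname{Re}\zeta_j)<\infty$.

For $\kappa\neq0$, (1.2) differs from the classical condition. If $\kappa>0$, then $f_0$ is a bounded analytic function, and yet its values on a Blaschke sequence may determine it almost surely; for complex noise, every bounded infinite set does. If $\kappa<0$, failure of the Blaschke condition is not sufficient.

Several ingredients are known. The algebra of Theorem 2.1 is that of Darboux–Bäcklund transformations [18] and of the Schur algorithm [9]. Proving by time reversal that such a map preserves Wiener measure follows the Brownian Burke theorem of O'Connell and Yor [20]; see also [17], [19]. The laws $\pi_p$ below and the exponent $\gamma$ are familiar in the theory of disordered systems [4], [13], and the Dirac operator with white noise is studied in [8].

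The closest probabilistic works known to us are [5], where infinitely many Pitman transforms are composed, and [7], where the Bernoulli property of certain lattice systems is derived from a Burke property. For deterministic potentials, Müntz conditions occur in the inverse spectral theory of Ramm and Horváth; see [11]. For $\kappa>0$, the analytic counterpart of our dichotomy is Denjoy's uniqueness criterion for Nevanlinna–Pick interpolation [9]. To our knowledge, (1.2), the transforms of infinite order and the semimartingale criterion are new for $\kappa\ne0$.

## 2. Nonlinear Müntz systems and transforms

We write $\langle x,y\rangle=\operatorname{Re}(x\bar y)$. An invertible $2\times2$ matrix $g$ acts on $\mathbb K\cup\{\infty\}$ by the Möbius map $w\mapsto g\cdot w$. The norm $\|g\|$ is the Hilbert–Schmidt norm, so that $\|g^{-1}\|=\|g\|$ when $|\det g|=1$. For $z\in\mathbb C$, let $\Phi_{u,s}(z)$, $u\ge s$, solve
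$$
d\Phi=\Big(\frac z2\,\Sigma\,du+\circ\,dM_u\Big)\Phi,\quad \Phi_{s,s}=I,\qquad
\Sigma=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
M=\begin{pmatrix}0&W\\ \kappa\overline W&0\end{pmatrix}. \tag{2.1}
$$
Then $\det\Phi=1$, and the solutions of (1.1) are $w_u=\Phi_{u,s}(z)\cdot w_s$.

For $p>0$, we define smooth functions on $\mathbb M$ by
$$
b(w)=\frac{2p\,w}{1-\kappa|w|^2},\qquad c(w)=\frac{2p\,|w|^2}{1-\kappa|w|^2},\qquad a=p+\kappa c .
$$
They satisfy
$$
|b|^2=c\,(2p+\kappa c),\qquad a^2=p^2+\kappa|b|^2. \tag{2.2}
$$
Let $Q(\psi,\psi')=\psi_2\bar\psi'_2-\kappa\psi_1\bar\psi'_1$ and $Q(\psi)=Q(\psi,\psi)$. The noise in (2.1) preserves $Q$. Thus, if $p=\operatorname{Re}z>0$ and $\psi_u=\Phi_{u,s}\psi_s$, we have $dQ(\psi)=p(|\psi_2|^2+\kappa|\psi_1|^2)\,du$. It follows that $w=\psi_1/\psi_2$ never leaves $\mathbb M$, and that
$$
Q(\psi_u)=Q(\psi_s)\exp\int_s^u a(w_r)\,dr. \tag{2.3}
$$

For $e\in\mathbb K$, let $V_e$ be the vector field $w\mapsto e-\kappa w^2\bar e$. Direct differentiation shows that $V_e$ preserves the measure $m(dw)=(1-\kappa|w|^2)^{-\beta}dw$, and that
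$$
V_ec=2\langle e,b\rangle,\qquad V_eb=2ae,\qquad V_{b(w)}(w)=2pw. \tag{2.4}
$$
Let $\pi_p$ be the probability measure proportional to $e^{-\beta c/2}m$. It has no atoms and is invariant under $w\mapsto-w$. We define
$$
\gamma(p)=\int a\,d\pi_p .
$$

**Proposition 2.1.** *The function $\gamma$ is given by the table of Section 1. There is a constant $C$, independent of $p$, such that $|\gamma-p|\le C$ and, under $\pi_p$,*
$$
\mathbb E\,c^4\le C,\qquad \mathbb E|b|^2=2\gamma,\qquad \mathbb E|b|^4\le C(\gamma+\gamma^2),\qquad \mathbb E|a-\gamma|^k\le C\gamma\quad(k=2,4).
$$

*Proof of Proposition 2.1.* If $\mathbb K=\mathbb C$, then $m$ is proportional to $dc\,d(\arg w)$. Hence $c$ is a standard exponential variable, conditioned to lie below $2p/|\kappa|$ if $\kappa<0$. If $\mathbb K=\mathbb R$ and $\kappa\neq0$, put $\sqrt{|\kappa|}\,w=\tanh(x/2)$ or $\tan(x/2)$, according as $\kappa>0$ or $\kappa<0$. Then $a=p\cosh x$ or $p\cos x$, and $\pi_p$ is proportional to $e^{-a/2\kappa}dx$. This gives the table.

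For $|e|=1$, integration by parts and (2.4) give
$$
2\gamma=\mathbb E\,V_e\langle e,b\rangle=\beta\,\mathbb E\langle e,b\rangle^2=\mathbb E|b|^2 .
$$
In particular $\gamma>0$, and the table shows that $\min(p^2,p)\le C\gamma$.

Suppose $\kappa\ge0$. The density of $c$ is proportional to $e^{-\beta c/2}$ times the nonincreasing function $(c(2p+\kappa c))^{\beta/2-1}$. Therefore $\mathbb P(c>s+t)\le e^{-t/2}\,\mathbb P(c>s)$. Taking $s=0$ gives $\mathbb Ec^k\le C$, and taking $s=1$ gives $\mathbb Ec^k\le C\,\mathbb Ec$. Since $\kappa\,\mathbb Ec\le\gamma$, we obtain $\mathbb E|\kappa c|^k\le C\gamma$.

Suppose $\kappa<0$. Then $|\kappa c|\le2p$. For $p\ge1$, the explicit laws give $\mathbb Ec^k\le C$; in the real case, use $1-\cos x\asymp x^2$ on $[-\pi,\pi]$. So $\mathbb Ec^k\le C$ for all $p$, and $\mathbb E|\kappa c|^k\le C\min(p^2,1)\le C\gamma$.

The remaining bounds follow from $a-p=\kappa c$, from (2.2), and from $p^2\le C(\gamma+\gamma^2)$. ∎

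The next result is the Burke property of (1.1).

**Proposition 2.2.** *Let $w$ solve (1.1) on $[0,t]$, where $z=p+iq\in\mathbb K_+$ and $w_0$ has law $\pi_p$ and is independent of $W$. Then $w_t$ has law $\pi_p$, and $\widetilde W=W-\int_0^\cdot b(w_r)\,dr$ is a Brownian motion on $[0,t]$, independent of $w_t$.*

*Proof of Proposition 2.2.* Put $Y=(W+\widetilde W)/2$. By the last identity in (2.4), equation (1.1) becomes
$$
dw=dY-\kappa w^2\circ d\overline Y-iq\,w\,du. \tag{2.5}
$$
Let $\mathbb P_q$ be the law of $(w,Y)$. Let $\mathbb Q_q$ be the $\sigma$-finite law of a solution $(w,Y)$ of (2.5) in which $Y$ is a Brownian motion and $w_0$ is distributed, independently, according to $m$.

The flow of (2.5) consists of Möbius maps which preserve $\mathbb M$ and $m$. Its inverse is the flow of the same equation, with $-q$ in place of $q$, driven by $\check Y_r=Y_{t-r}-Y_t$; see [14]. So the reversal $(w,Y)\mapsto(w_{t-\cdot},\check Y)$ sends $\mathbb Q_q$ to $\mathbb Q_{-q}$.

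Neither diffusion explodes. By Girsanov's theorem, $d\mathbb P_q/d\mathbb Q_q$ is a constant, independent of $q$, times
$$
\exp\Big(-\frac\beta2c(w_0)-\frac\beta2\int_0^t\langle b,dY\rangle-\frac\beta8\int_0^t|b|^2\,du\Big).
$$
Itô's formula and (2.4) give $dc=2\langle b,dY\rangle+2a\,du$. The last expression is therefore equal to
$$
\exp\Big(-\frac\beta4\big(c(w_0)+c(w_t)\big)+\frac\beta8\int_0^t(4a-|b|^2)\,du\Big),
$$
which is invariant under reversal. Hence the reversal sends $\mathbb P_q$ to $\mathbb P_{-q}$. In particular $w_t$ has law $\pi_p$, and
$$
\check Y_r+\frac12\int_{t-r}^t b(w_u)\,du=\widetilde W_{t-r}-\widetilde W_t,\qquad 0\le r\le t,
$$
is a Brownian motion independent of $w_t$. ∎

**Proposition 2.3.** *For $z\in\mathbb K_+$, equation (1.1) has exactly one $\mathcal F^W$-adapted, $\mathbb M$-valued solution $(f_u(z),u\in\mathbb R)$ whose law at time $u$ does not depend on $u$. This law is $\pi_p$, where $p=\operatorname{Re}z$, and $f_u(z;W)=f_0(z;W_{u+\cdot}-W_u)$.*

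*Proof of Proposition 2.3.* The measure $\pi_p$ is invariant by Proposition 2.2. The fields $V_e$ generate a transitive group on the connected manifold $\mathbb M$, so they satisfy Hörmander's bracket condition. Hence $\pi_p$ is the only invariant probability measure, and the stationary diffusion is ergodic.

Let $w,w'$ be two copies of the stationary diffusion, both transported by the flow (2.1). For representatives $\psi,\psi'$ of two points of $\mathbb M$, put
$$
\delta=\frac{|\det(\psi,\psi')|^2}{Q(\psi)Q(\psi')} .
$$
This is a continuous function on $\mathbb M^2$ which vanishes only on the diagonal. By (2.3),
$$
\delta(w_0,w_0')=\delta(w_{-t},w'_{-t})\exp\Big(-\int_{-t}^0\big(a(w_r)+a(w'_r)\big)dr\Big).
$$
The first factor on the right is tight, and the integral is equivalent to $2\gamma(p)t$ as $t\to\infty$. Thus $w_0=w_0'$, and likewise at every time. This proves uniqueness.

For existence, construct a stationary solution $(w,W)$ on some probability space, with $W$ a Brownian motion in the joint filtration. Apply the preceding argument to two copies of $w$ which are conditionally independent given $W$. It shows that $w_0$ is a function of $W$. Since $\sigma(w_0)\vee\mathcal F_0^W$ is independent of the later increments, $w_0$ is $\mathcal F_0^W$-measurable. Stationarity gives the last assertion. ∎

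We shall need an inverse theorem of Borg–Marchenko type. The use of the Phragmén–Lindelöf principle is borrowed from Bennewitz [2]; we apply it to an expectation, which allows both signs of $\kappa$. A recovery of white noise from spectral data on the circle, by de Branges' theorem, appears in [22].

**Proposition 2.4.** *If $E$ is dense in a half-line $[x_0,\infty)$, $x_0>0$, then $\sigma(f_0(x),\,x\in E)=\mathcal F_0^W$.*

*Proof of Proposition 2.4.* For $\kappa=0$ this is the injectivity of the Laplace transform, so let $\kappa\ne0$. Let $W,W'$ be conditionally independent copies given $\sigma(f_0(x),x\in E)$, and mark by a prime the objects built from $W'$. Then $f_0(x)=f_0'(x)$ for $x\in E$. It suffices to prove that $W=W'$ on $(-\infty,0]$.

Fix $t>0$ and put
$$
G(z)=\Phi'_{0,-t}(z)^{-1}\,\Phi_{0,-t}(z),\qquad h(z)=\mathbb E\log\|G(z)\|\ge0,\qquad z\in\mathbb C.
$$
The function $G$ is entire, because $\Phi_{u,-t}(0)^{-1}\Phi_{u,-t}(z)$ solves an ordinary linear equation whose coefficient is linear in $z$. Itô's formula and Gronwall's lemma give $\mathbb E\|\Phi_{0,-t}(z)\|^2\le C_te^{t|\operatorname{Re}z|}$, whence
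$$
\mathbb E\|G(z)\|\le C_t\,e^{t|\operatorname{Re}z|}. \tag{2.6}
$$
So $h$ is continuous and subharmonic, and $h(z)\le t|\operatorname{Re}z|+\log C_t$.

We now let $x\to\infty$ in $E$. Since $\mathbb Ec$ is bounded, $f_0(x)$ and $f_{-t}(x)$ tend to $0$ in probability. With $S(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix}$, the relation $f_0=\Phi_{0,-t}\cdot f_{-t}$ means that
$$
S(f_0)^{-1}\,\Phi_{0,-t}(x)\,S(f_{-t})=\begin{pmatrix}\alpha^{-1}&0\\ \eta&\alpha\end{pmatrix}
$$
for some $\alpha,\eta$. By (2.3),
$$
|\alpha|^2\,(1-\kappa|f_0|^2)=(1-\kappa|f_{-t}|^2)\exp\Big(xt+\kappa\int_{-t}^0c(f_r)\,dr\Big).
$$
Hence $e^{-xt/2}\alpha$ and its inverse are tight. So is $e^{-xt/2}\eta$, by the bound on $\Phi$. As $f_0=f_0'$, the matrices
$$
S(f'_{-t})^{-1}\,G(x)\,S(f_{-t})=\begin{pmatrix}\alpha'/\alpha&0\\ \eta/\alpha'-\eta'/\alpha&\alpha/\alpha'\end{pmatrix}
$$
are tight, and therefore so is $G(x)$. By (2.6), the variables $x^{-1}\log\|G(x)\|$ are uniformly integrable. Thus $h(x)=o(x)$ along $E$ and, by continuity, along the positive axis.

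With $J=\operatorname{diag}(-\kappa,1)$, equation (2.1) gives $\Phi(-x)^*J\,\Phi(x)=J$. The same identity holds for $G$, so $\|G(-x)\|\le C\|G(x)\|$ and $h(-x)=o(x)$.

For $\varepsilon>0$, the function $h(z)-\varepsilon|\operatorname{Re}z|$ is thus bounded above on both axes, and it grows at most linearly. By the Phragmén–Lindelöf principle, it is bounded above in each quadrant. The maximum principle in the left and right half-planes then bounds it by $\log C_t$. Letting $\varepsilon\to0$, we see that $h$ is bounded. The means of the nonnegative subharmonic function $\log\|G\|$ over circles centred at $0$ increase with the radius and have bounded expectation, so they are almost surely bounded. By Poisson's inequality and Liouville's theorem, $G$ is constant.

Put $R_s=\Phi_{0,-s}(0)$ and $H_s=R_s\Sigma R_s^{-1}$. Variation of constants gives
$$
\partial_z\Phi_{0,-t}(0)\,R_t^{-1}=\frac12\int_0^tH_s\,ds .
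$$
The left side is the same for $W$ and $W'$, because $G$ is constant. As $t$ is arbitrary, $H=H'$.

Finally, $dR=R\circ d\check M$, where $\check M_s=-M_{-s}$, and $\check M$ anticommutes with $\Sigma$. It follows that $dR=\frac12(\circ\,dH)\,HR$, with $R_0=I$. This linear equation expresses $R$, and then $\check M=\int R^{-1}\circ dR$, as measurable functions of $H$. Since $W$ and $W'$ have the same law, $\check M=\check M'$. ∎

We can now introduce the transforms. For $\zeta=p+iq\in\mathbb K_+$, set
$$
T_\zeta(W)_u=W_u-\int_0^u b\big(f_r(\zeta;W)\big)\,dr .
$$
Given $\zeta_j=p_j+iq_j\in\mathbb K_+$, not necessarily distinct, we define recursively
$$
W^0=W,\qquad \xi_j(u)=f_u(\zeta_j;W^{j-1}),\qquad W^j=T_{\zeta_j}(W^{j-1}).
$$
Write $\gamma_j=\gamma(p_j)$, and let $a_j,b_j$ be the values at $\xi_j(u)$ of the functions $a,b$ with parameter $p_j$. The Darboux matrices are
$$
N_j(z)=\begin{pmatrix}z-iq_j-a_j&b_j\\-\kappa\bar b_j&z-iq_j+a_j\end{pmatrix}.
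$$
By (2.2), their determinants are deterministic:
$$
\det N_j(z)=(z-\zeta_j)(z+\bar\zeta_j). \tag{2.7}
$$
The variables $\xi_j$ will play the part of the Müntz–Legendre polynomials.

**Theorem 2.1.** *For every $n$, the process $W^n$ is a Brownian motion, and the following assertions hold at each time $u$.*

1) *The variable $\xi_j(u)$ has law $\pi_{p_j}$, and*
$$
\mathcal F_u^W=\sigma(\xi_1(u))\otimes\cdots\otimes\sigma(\xi_n(u))\otimes\mathcal F_u^{W^n}.
$$

2) *For $z\in\mathbb K_+\setminus\{\zeta_1,\dots,\zeta_n\}$,*
$$
f_u(z;W)=N_1(z)\cdots N_n(z)\cdot f_u(z;W^n). \tag{2.8}
$$

3) *If the $\zeta_j$ are distinct, then $(\xi_j(u))_{j\le n}$ and $\mathbf w=(f_u(\zeta_j;W))_{j\le n}$ generate the same $\sigma$-field. Moreover,*
$$
dW^n_u=dW_u-\mathbf 1^*P^{-1}\mathbf w\,du,\qquad P_{jk}=\frac{1-\kappa w_j\bar w_k}{\zeta_j+\bar\zeta_k}, \tag{2.9}
$$
*where $\mathbf 1=(1,\dots,1)^*$. In particular, the transforms $T_\zeta$ commute.*

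*Proof of Theorem 2.1.* Proposition 2.2, applied on each interval $[s,u]$, shows that $W^1$ is a Brownian motion and that $\xi_1(u)$ is independent of $\mathcal F_u^{W^1}\subset\mathcal F_u^W$. The statements on laws and independence follow by induction. The equality of $\sigma$-fields in 1) will follow from 2) and Proposition 2.4.

It suffices to prove 2) for $n=1$, and we drop the index. By (2.4) and (2.5),
$$
da=\kappa\big(\bar b\circ dW+b\circ d\overline W-|b|^2du\big),\qquad db=2a\circ dW-(a+iq)\,b\,du .
$$
Let $M^1$ be the matrix of (2.1) built from $dW^1=dW-b\,du$. Comparing entries, these two equations say that
$$
dN=\Big(\frac z2\Sigma\,du+\circ\,dM\Big)N-N\Big(\frac z2\Sigma\,du+\circ\,dM^1\Big).
$$
Hence $N_u\,\Phi_{u,s}(z;W^1)=\Phi_{u,s}(z;W)\,N_s$. Here we use that $W^1$ is a semimartingale both in its own filtration and in $\mathcal F^W$, so that the two notions of stochastic integral agree. Thus $N_u\cdot f_u(z;W^1)$ is an adapted stationary solution of (1.1).

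To apply Proposition 2.3, we must check that it takes values in $\mathbb M$ when $\kappa\ge0$. We have
$$
N(z)=(z-\zeta)I+2p\,\Pi, \tag{2.10}
$$
where $\Pi$ is the $Q$-orthogonal projection on the line through $(\xi,1)$. Since $Q\le0$ on $\ker\Pi$ and $|z-\zeta|<|z+\bar\zeta|$, we get $Q(N\psi)\ge|z+\bar\zeta|^2Q(\psi)$. So $N$ maps $\mathbb M$ into itself, and 2) is proved.

For 3), formula (2.8) gives $w_k=N_1(\zeta_k)\cdots N_{k-1}(\zeta_k)\cdot\xi_k$. These relations are triangular and invertible, which proves the first claim.

Next, put $\psi_k=(w_k,1)$, so that $(\zeta_j+\bar\zeta_k)P_{jk}=Q(\psi_j,\psi_k)$. For $k\ge2$, (2.10) and (2.8) give
$$
\psi_k':=\psi_k-\frac{P_{k1}}{P_{11}}\psi_1=(\zeta_k-\zeta_1)N_1(\zeta_k)^{-1}\psi_k=\Delta_k\,(\tilde w_k,1),
$$
where $\tilde w_k=f_u(\zeta_k;W^1)$ and $\Delta_k\neq0$ almost surely. Expanding, we find
$$
Q(\psi'_j,\psi'_k)=(\zeta_j+\bar\zeta_k)\big(P_{jk}-P_{j1}P_{1k}/P_{11}\big).
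$$
The Schur complement of $P_{11}$ is therefore $\Delta\tilde P\Delta^*$, where $\Delta=\operatorname{diag}(\Delta_k)$ and $\tilde P$ is built from $(\tilde w_k,\zeta_k)_{k\ge2}$. By induction, $P$ is invertible and
$$
\mathbf 1^*P^{-1}\mathbf w=w_1/P_{11}+\mathbf 1^*\tilde P^{-1}\tilde{\mathbf w}=b_1+\dots+b_n .
$$
This is (2.9). ∎

**Remark 2.1.** For $\kappa=0$ and real exponents, the Pick matrix $P$ is a Cauchy matrix, and (2.9) is the Müntz transform of [1, Theorem 2.1] in logarithmic time.

**Remark 2.2.** Mutual information $\mathcal I$ is invariant under bijections. The chain rule and (2.8) therefore give, for distinct $z,\zeta_1,\dots,\zeta_n$,
$$
\mathcal I\big(f_0(z);\,f_0(\zeta_1),\dots,f_0(\zeta_n)\big)=\sum_{j=1}^n\mathcal I\big(f_0(z);f_0(\zeta_j)\big).
$$
For $\kappa=0$, this is the logarithm of the classical product formula for the distance from a power to a Müntz space.

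## 3. Connection to products of random matrices

Let $\Lambda=(\zeta_j)_{j\ge1}$ be an infinite sequence in $\mathbb K_+$, and put $\mathcal G_u=\sigma(\xi_j(u),j\ge1)$. For distinct exponents, this is $\sigma(f_u(\zeta_j),j\ge1)$. At a fixed time the matrices in (2.8) are independent. We show that their product either collapses the projective line to a point or, after normalisation, converges to an invertible matrix. In the first case we use Furstenberg's martingale of measures, for which see [6].

**Theorem 3.1.** *The following are equivalent.*

1) $\displaystyle\sum_{j\ge1}\frac{\gamma_j}{1+|\zeta_j|^2}<\infty$.

2) $\mathcal G_0\neq\mathcal F_0^W$.

3) *There are constants $\Omega_n\in\mathbb K$ of modulus one and a Brownian motion $W^\infty$ such that, for every $u\in\mathbb R$, $\overline\Omega_nW^n_u\to W_u^\infty$ in $L^2$ and*
$$
\mathcal F_u^W=\mathcal G_u\otimes\mathcal F_u^{W^\infty}. \tag{3.1}
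$$

*When they hold, $\mathcal F_u^{W^\infty}=\bigcap_n\mathcal F_u^{W^n}$, and for every $z\in\mathbb K_+\setminus\Lambda$ the conditional law of $f_u(z)$ given $\mathcal G_u$ has no atoms.*

*Proof of Theorem 3.1.* Clearly 3) implies 2). By stationarity, we work at time $0$. For a random matrix $A$, we write $A^\circ=A-\mathbb EA$. Proposition 2.1 gives
$$
\mathbb EN_j(z)=\begin{pmatrix}z-\mu_j&0\\0&z+\bar\mu_j\end{pmatrix},\qquad
\mathbb E\|N_j^\circ\|^2\le C\gamma_j,\qquad
\mathbb E\|N_j^\circ\|^4\le C(\gamma_j+\gamma_j^2), \tag{3.2}
$$
where $\mu_j=\gamma_j+iq_j$ satisfies $|\mu_j-\zeta_j|\le C$. Below, constants may depend on $\Lambda$ and on the fixed point $x$ or $z$.

**2) ⇒ 1).** Suppose that the series diverges. Fix a real $x\ge1+|\kappa|$ outside $\Lambda$, and put
$$
d_j=|x-\zeta_j|\,|x+\bar\zeta_j|,\qquad A_j=d_j^{-1/2}N_j(x),\qquad U_n=A_1\cdots A_n .
$$
By (2.7), $|\det U_n|=1$. We claim that
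$$
\sup_n\|U_n\|=\infty\quad\text{almost surely.} \tag{3.3}
$$
By (2.10), $A_j$ has an eigenvalue of modulus $(|x+\bar\zeta_j|/|x-\zeta_j|)^{1/2}$. Since $\|A_j\|\le\|U_{j-1}\|\,\|U_j\|$, the claim holds if $\inf_j|x-\zeta_j|=0$. We may therefore assume that $d_j\asymp1+|\zeta_j|^2$. The numbers $\varepsilon_j=\gamma_j/d_j$ then have an infinite sum.

By (3.2), $\|\mathbb EA_j\|\le C$ and $\mathbb E\|A_j^\circ\|^4\le C\varepsilon_j$. Hence, for all large $L$ and all $j$,
$$
\mathbb E\big[\|A_j\|^2;\ \|A_j\|>L\big]\le C\varepsilon_j/L^2. \tag{3.4}
$$

Let $(r_n,s_n)$ be the second row of $U_n$. Then
$$
s_n=d_n^{-1/2}\big(r_{n-1}b_n+s_{n-1}(x-iq_n+a_n)\big).
$$
The pairs $(a_n,b_n)$ and $(a_n,-b_n)$ have the same law, so the cross term disappears from the conditional second moment. Moreover $\mathbb E|b_n|^2=2\gamma_n$ and, by (2.2),
$$
\mathbb E|x-iq_n+a_n|^2=x^2+|\zeta_n|^2+2(x+\kappa)\gamma_n\ge d_n+2\gamma_n .
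$$
Here we used $d_n\le\frac12(|x-\zeta_n|^2+|x+\bar\zeta_n|^2)=x^2+|\zeta_n|^2$. Hadamard's inequality gives $|r_n|^2+|s_n|^2\ge\|U_n\|^{-2}$. Consequently,
$$
\mathbb E\big[|s_n|^2\mid\xi_1,\dots,\xi_{n-1}\big]\ge|s_{n-1}|^2+2\varepsilon_n\|U_{n-1}\|^{-2}. \tag{3.5}
$$

Take $K\ge2$, let $\tau$ be the first $n$ with $\|U_n\|>K$, and put $\rho_n=\sum_{j\le n}\varepsilon_j\,\mathbb P(\tau\ge j)$. For $n\ge1$,
$$
|s_{n\wedge\tau}|^2\le K^2\|A_{n\wedge\tau}\|^2\le K^2L^2+K^2\sum_{j\le n}\mathbf 1_{\{\tau\ge j\}}\|A_j\|^2\,\mathbf 1_{\{\|A_j\|>L\}} .
$$
The event $\{\tau\ge j\}$ is independent of $A_j$. So (3.5) and (3.4) yield
$$
2K^{-2}\rho_n\le\mathbb E|s_{n\wedge\tau}|^2\le K^2L^2+CK^2L^{-2}\rho_n .
$$
Choosing $L$ large shows that $\rho_n$ is bounded. Since $\rho_n\ge\mathbb P(\tau=\infty)\sum_{j\le n}\varepsilon_j$, we get $\tau<\infty$ almost surely. This proves (3.3).

By Theorem 2.1, the conditional law of $f_0(x)$ given $\xi_1,\dots,\xi_n$ is the image $U_n\pi_x$. By martingale convergence, these measures on the compact projective line converge weakly, almost surely, to the conditional law given $\mathcal G_0$. By (3.3), $U_n/\|U_n\|$ converges along a random subsequence to a matrix of rank one. Along this subsequence, $U_n\cdot w$ tends to one and the same point for all $w$ with at most one exception. As $\pi_x$ has no atoms, the limiting measure is a Dirac mass.

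Thus $f_0(x)$ is $\mathcal G_0$-measurable for every $x\ge1+|\kappa|$ outside $\Lambda$. Proposition 2.4 gives $\mathcal G_0=\mathcal F_0^W$.

**1) ⇒ 3).** Assertion 1) is the Blaschke condition for the points $\mu_j$ of the right half-plane. Choose $\omega_j\in\mathbb K$ of modulus one such that $\omega_j(1-\mu_j)/(1+\bar\mu_j)\ge0$. The usual estimate for Blaschke factors [9] gives
$$
\sum_j\Big|1-\omega_j\frac{z-\mu_j}{z+\bar\mu_j}\Big|<\infty,\qquad \operatorname{Re}z>0. \tag{3.6}
$$
Put $\Omega_n=\omega_1\cdots\omega_n$, $D_n=\operatorname{diag}(\Omega_n,1)$, $D_0=I$ and $\widehat W^n=\overline\Omega_nW^n$. Fix $z\in\mathbb K_+\setminus\Lambda$, and now set
$$
A_j=(z+\bar\mu_j)^{-1}D_{j-1}^{-1}N_j(z)D_j,\qquad U_n=A_1\cdots A_n .
$$
Equation (1.1) shows that $f_0(z;\omega W)=\omega f_0(z;W)$ when $|\omega|=1$. So (2.8) becomes
$$
f_0(z;W)=U_n\cdot f_0(z;\widehat W^n). \tag{3.7}
$$

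The matrices $A_j$ are independent, and $\mathbb EA_j$ is diagonal with operator norm one. By (3.2) and (3.6),
$$
\sum_j\|\mathbb EA_j-I\|<\infty,\qquad\sum_j\mathbb E\|A_j^\circ\|^2<\infty .
$$
We have $\mathbb E\|U_n\|^2\le(1+\mathbb E\|A_n^\circ\|^2)\,\mathbb E\|U_{n-1}\|^2$, so $U_n$ is bounded in $L^2$. Write
$$
U_n-U_{n-1}=U_{n-1}(\mathbb EA_n-I)+U_{n-1}A_n^\circ .
$$
The first terms are absolutely summable in $L^2$, and the second are the increments of an $L^2$-bounded martingale. Hence $U_n$ converges almost surely to a $\mathcal G_0$-measurable matrix $U$.

By (2.7), $\det A_j$ is deterministic and nonzero. It thus equals its expectation, which is $\det\mathbb EA_j+\mathbb E\det A_j^\circ$. Therefore $\sum|1-\det A_j|<\infty$, and $U$ is invertible. By (3.7), $f_0(z;\widehat W^n)$ converges almost surely in the projective line.

Each map $F(W)\mapsto F(\widehat W^n)$ is an isometry of $L^2(\mathcal F_0^W)$. The functionals on which these isometries converge form a closed subspace. We have just seen that it contains the continuous functions of finitely many $f_0(z)$, $z\notin\Lambda$. By Proposition 2.4, it is the whole space. In particular the increments of $\widehat W^n$ before time $0$ converge in $L^2$ and, by stationarity, all its increments do.

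The limit has a continuous version $W^\infty$, which is a Brownian motion. For every $F\in L^2(\mathcal F_0^W)$, the limit of $F(\widehat W^n)$ is $F(W^\infty)$, since this is true for bounded continuous functions of finitely many increments. Passing to the limit in (3.7), we obtain
$$
f_0(z;W)=U\cdot f_0(z;W^\infty). \tag{3.8}
$$

The $\sigma$-field $\mathcal T=\bigcap_n\mathcal F_0^{W^n}$ contains $\mathcal F_0^{W^\infty}$ and is independent of $\mathcal G_0$. Together with (3.8) and Proposition 2.4, this proves (3.1). If $Y$ is bounded and $\mathcal T$-measurable, then
$$
Y=\mathbb E[Y\mid\mathcal G_0\vee\mathcal F_0^{W^\infty}]=\mathbb E[Y\mid\mathcal F_0^{W^\infty}],
$$
so $\mathcal T=\mathcal F_0^{W^\infty}$. Finally, by (3.8), the conditional law of $f_0(z)$ given $\mathcal G_0$ is $U\pi_{\operatorname{Re}z}$, which has no atoms. ∎

**Theorem 3.2.** *Assume that the assertions of Theorem 3.1 hold. Then $(W_u^\infty,u\ge0)$ is an $\mathcal F^W$-semimartingale if and only if $\sum_j\gamma_j<\infty$. In that case, up to a constant factor of modulus one,*
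$$
W_u^\infty=W_u-\int_0^u\sum_{j\ge1}b_j(r)\,dr .
$$
*Otherwise, no Brownian motion adapted to $\mathcal F^{W^\infty}$ is an $\mathcal F^W$-semimartingale on $[0,1]$.*

*Proof of Theorem 3.2.* Put $S_n(u)=\sum_{j\le n}b_j(u)$ and $\Gamma_n=\sum_{j\le n}\gamma_j$, so that $W^n=W-\int_0^\cdot S_n(r)\,dr$. For fixed $u$, the terms of $S_n(u)$ are independent and symmetric. By Proposition 2.1,
$$
\mathbb E|S_n(u)|^2=2\Gamma_n,\qquad\mathbb E|S_n(u)|^4\le C(\Gamma_n+\Gamma_n^2). \tag{3.9}
$$
If $\Gamma_n$ is bounded, then $S_n$ converges in $L^2(du\otimes\mathbb P)$ on bounded intervals to an adapted process $S$, and $W^n\to W-\int_0^\cdot S\,dr$. Both $W_1^n$ and $\overline\Omega_nW^n_1$ have nonzero limits, so $\Omega_n$ converges. This gives the formula.

Conversely, let $X$ be a Brownian motion which is adapted to $\mathcal F^{W^\infty}$ and is an $\mathcal F^W$-semimartingale on $[0,1]$. We identify $\mathbb K$ with $\mathbb R^\beta$. By the representation theorem, $X=\int O\,dW+A$, where $A$ is continuous and of finite variation. The matrices $O_u$ are orthogonal, since $X$ and $W$ have the same quadratic variation.

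We have $\int_0^uO_r\,dr=\beta[X,W]_u=\beta[X,W^n]_u$. The last covariation is a limit of Riemann sums, so it is adapted to $\mathcal F^{W^n}$. Taking left derivatives, we may choose $O$ to be $\mathcal F^{W^n}$-predictable for every $n$. A semimartingale remains one in a smaller filtration to which it is adapted, and the integrals of bounded processes predictable for that filtration are unchanged [21]. Hence $Y=\int O^{-1}dX$ is adapted to every $\mathcal F^{W^n}$.

Now $W-Y=-\int O^{-1}dA$ has finite variation. By Fubini's theorem, we can fix $u\in(0,1)$ at which it almost surely has a derivative $\alpha$. Since $S_n$ is continuous,
$$
\alpha=S_n(u)+\alpha_n,
$$
where $\alpha_n$ is the left derivative of $W^n-Y$ at $u$. The variable $\alpha_n$ is $\mathcal F_u^{W^n}$-measurable, and so it is independent of $S_n(u)$. By symmetry, $-S_n(u)+\alpha_n$ also has the law of $\alpha$. Therefore
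$$
\mathbb P(|S_n(u)|>r)\le2\,\mathbb P(|\alpha|>r),\qquad r>0,
$$
and the sequence $S_n(u)$ is tight. If $\Gamma_n\to\infty$, however, (3.9) and the Paley–Zygmund inequality keep $\mathbb P(|S_n(u)|^2>\Gamma_n)$ away from zero. Hence $\Gamma_n$ is bounded. ∎

**Corollary 3.1.** *Every transform $T=T_{\zeta_n}\circ\cdots\circ T_{\zeta_1}$ of finite order, acting on Brownian paths indexed by $(-\infty,0]$, is isomorphic to the one-sided Bernoulli shift with marginal $\pi_{p_1}\otimes\cdots\otimes\pi_{p_n}$. An isomorphism is*
$$
W\longmapsto\big((\xi_1(0),\dots,\xi_n(0))\circ T^k\big)_{k\ge0}.
$$

*Proof of Corollary 3.1.* Take for $\Lambda$ the periodic repetition of $\zeta_1,\dots,\zeta_n$. The displayed vectors are independent and identically distributed by Theorem 2.1. The series in Theorem 3.1 diverges, so they generate $\mathcal F_0^W$. The map $T$ shifts them. ∎

**Remark 3.1.** Both directions of Theorem 3.1 use the Möbius form of the flow of (1.1). We do not know whether Corollary 3.1 extends to the transforms obtained by reversing other stationary diffusions. Nor does the method decide whether Lévy's transform is Bernoulli.

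**Example 3.1.** Let $X^p$ be the stationary solution of $dX=dW-p\,v(X)\,du$, taken modulo $2\pi$ when $v=\sin$, and let $r>0$.

- For $v(x)=\sin x$ and $p_j=j^{-r}$, the variables $X_0^{p_j}$ determine the past of $W$ exactly when $r\le1/2$.
- For $v(x)=x$ and $p_j=j^{-r}$, they do so exactly when $r\le1$, as in [1].
- For $v(x)=\sinh x$, they do so for every sequence $p_j=j^{-r}$. With $p_j=\exp(-j^r)$, they do so exactly when $r\le1$.

Whenever one of these families fails to determine the past, $W^\infty$ is a semimartingale. For $p_j=j^2$, and for all three drifts, $W^\infty$ exists and is not a semimartingale.

**Example 3.2.** Let $\mathbb K=\mathbb C$ and $\kappa>0$. The values of the Weyl function at distinct points $\zeta_j$ almost surely determine the potential if and only if
$$
\sum_j\frac{1+\operatorname{Re}\zeta_j}{1+|\zeta_j|^2}=\infty .
$$
Since $\gamma\ge\kappa$, none of the transforms $W^\infty$ is a semimartingale. Both facts hold for arbitrarily small $\kappa>0$ and fail at $\kappa=0$.

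**Example 3.3.** Consider the planar curve whose unit tangent at arc length $u$ is $e^{iW_u}$, with $W$ real. If the front wheel of a bicycle of length $\ell$ follows this curve, its steering angle solves $dX=dW-\ell^{-1}\sin X\,du$. Up to a Euclidean isometry, $T_{1/\ell}$ is the bicycle correspondence of [3]. By Theorem 3.1, the stationary steering angles of bicycles of distinct lengths $\ell_j$, read at one point, determine the entire curve behind that point if and only if
$$
\sum_j\min\big(\ell_j,\ \ell_j^{-2}\big)=\infty .
$$

## References

[1] Alili, L. and Wu, C.-T.: Müntz linear transforms of Brownian motion. arXiv:1112.4071.

[2] Bennewitz, C.: A proof of the local Borg–Marchenko theorem. *Comm. Math. Phys.* **218** (2001), 131–132.

[3] Bor, G., Levi, M., Perline, R. and Tabachnikov, S.: Tire tracks and integrable curve evolution. arXiv:1705.06314.

[4] Bouchaud, J.-P., Comtet, A., Georges, A. and Le Doussal, P.: Classical diffusion of a particle in a one-dimensional random force field. *Ann. Physics* **201** (1990), 285–341.

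[5] Bougerol, P. and Defosseux, M.: Pitman transforms and Brownian motion in the interval viewed as an affine alcove. *Ann. Sci. Éc. Norm. Supér.* **55** (2022).

[6] Bougerol, P. and Lacroix, J.: *Products of Random Matrices with Applications to Schrödinger Operators.* Birkhäuser, 1985.

[7] Croydon, D. A. and Sasada, M.: Detailed balance and invariant measures for discrete KdV- and Toda-type systems. arXiv:2007.06203.

[8] Dumaz, L. and Labbé, C.: The 1d stochastic Dirac operator. arXiv:2611.25233.

[9] Garnett, J. B.: *Bounded Analytic Functions.* Academic Press, 1981.

[10] Hibino, Y., Hitsuda, M. and Muraoka, H.: Construction of noncanonical representations of a Brownian motion. *Hiroshima Math. J.* **27** (1997), 439–448.

[11] Horváth, M.: Inverse scattering with fixed energy and an inverse eigenvalue problem on the half-line. *Trans. Amer. Math. Soc.* **358** (2006), 5161–5177.

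[12] Jeulin, T. and Yor, M.: Moyennes mobiles et semimartingales. *Séminaire de Probabilités* XXVII, Lecture Notes in Math. **1557** (1993), 53–77.

[13] Kazakopoulos, P. and Moustakas, A. L.: Nonlinear Schrödinger equation with random Gaussian input: distribution of inverse scattering data and eigenvalues. *Phys. Rev. E* **78** (2008), 016603.

[14] Kunita, H.: *Stochastic Flows and Stochastic Differential Equations.* Cambridge University Press, 1990.

[15] Lévy, P.: Sur une classe de courbes de l'espace de Hilbert et sur une équation intégrale non linéaire. *Ann. Sci. École Norm. Sup.* **73** (1956), 121–156.

[16] Ling, Z.: The Brownian Lévy transformation is exact. arXiv:2611.34609.

[17] Matsumoto, H. and Yor, M.: A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration. *Osaka J. Math.* **38** (2001), 383–398.

[18] Matveev, V. B. and Salle, M. A.: *Darboux Transformations and Solitons.* Springer, 1991.

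[19] O'Connell, N.: Stochastic Bäcklund transformations. arXiv:1403.5709.

[20] O'Connell, N. and Yor, M.: Brownian analogues of Burke's theorem. *Stochastic Process. Appl.* **96** (2001), 285–304.

[21] Protter, P.: *Stochastic Integration and Differential Equations*, 2nd edition. Springer, 2005.

[22] Cubic NLS on the circle with white-noise initial data: a strong solution. Preprint, arXiv:2612.12903, Part V-C.
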